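\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\At{{\widetilde A}}
\newcommand\Bt{{\widetilde B}}
\newcommand\Dt{{\widetilde D}}
\newcommand\dt{{\tilde d}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Rats{{\mathbf Q}}
\newcommand\Ec{{\mathcal E}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Exp{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Mean{{\mathbb M}}
\newcommand\SL{{\operatorname{SL}}}
\newcommand\diag{{\operatorname{diag}}}
\newcommand\eps{\varepsilon}

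\begin{document}

\title[Full free products]{Embeddings and residual finite dimensionality of full amalgamated free product C$^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when compatible inclusions of C$^*$--algebras induce an embedding $A*_DB\to\At*_\Dt\Bt$. The condition is an order interpolation property, and it is undecidable even for finite dimensional algebras. The same method characterizes residual finite dimensionality of $A*_DB$ for arbitrary $A$, $B$ and $D$. For an amalgam of virtually abelian groups of rank at most two over a subgroup of finite index, we prove that the full C$^*$--algebra is residually finite dimensional precisely when the group is residually finite. This fails in rank four. In particular, $C^*(\Ints^2\rtimes\SL_2(\Ints))$ is residually finite dimensional.
\end{abstract}

\maketitle

\section{Introduction}

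For inclusions of C$^*$--algebras $A\supseteq D\subseteq B$, the full amalgamated free product $A*_DB$ is the universal C$^*$--algebra generated by copies of $A$ and $B$ in which the two copies of $D$ are identified. Armstrong, Dykema, Exel and Li~\cite{ADEL} asked the following.

\begin{ques}\label{ques}
Consider a commuting diagram of inclusions
\begin{equation}\label{eq:diag}
\begin{matrix}
\At&\supseteq&\Dt&\subseteq&\Bt\\
\cup&&\cup&&\cup\\
A&\supseteq&D&\subseteq&B.
\end{matrix}
\end{equation}
For which such diagrams is the induced map $\lambda:A*_DB\to\At*_\Dt\Bt$ injective?
\end{ques}

Injectivity is known when $D=\Dt$ (Pedersen~\cite{Ped}; see also~\cite{ADEL,DK}) and when there are compatible conditional expectations from the top row onto the bottom row~\cite[Proposition~2.4]{ADEL}. In~\S\ref{sec:emb} we answer the question in general: $\lambda$ is injective if and only if, whenever an element of $M_n(\Dt)$ lies between self--adjoint elements $a\in M_n(A)$ and $b\in M_n(B)$, an element of $M_n(D)$ does so up to any $\eps>0$. In~\S\ref{sec:ex} we give the example sought in~\cite[Remark~3.8]{ADEL}. We also show that no algorithm decides injectivity for finite dimensional diagrams, so the criterion cannot be cut down to any computable range of~$n$.

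In~\S\ref{sec:rfd} we extend the characterization of residual finite dimensionality in \cite[Theorem~4.2]{ADEL} from finite dimensional algebras to all C$^*$--algebras. In~\S\ref{sec:groups} we decide the property for a class in which $D$ is infinite dimensional and need not be central, namely amalgams of virtually abelian groups of rank at most two over a subgroup of finite index. One consequence is that $C^*(\Ints^2\rtimes\SL_2(\Ints))$ is residually finite dimensional. (Shulman~\cite{Sh26} recently proved the weaker MF property for this algebra. Fournier-Facio and Willett~\cite[\S1]{FW} ask whether a group with property~(T), or just with property~(T) relative to an infinite subgroup, can be infinite and have a residually finite dimensional C$^*$--algebra. Our result answers the relative form of their question.) The analogous theorem is false in every rank $\ge4$, and we leave rank three open. The ergodic theory needed for~\S\ref{sec:groups} is in~\S\ref{sec:torus}.

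All algebras, inclusions and representations are unital. By~\cite[Lemma~2.3]{ADEL}, the nonunital problems reduce to these by adjoining units. We write u.c.p.\ for unital completely positive, and use the same symbol for a map and its matrix amplifications.

\section{A criterion for embedding}\label{sec:emb}

We begin with Pisier's linearization argument~\cite{Pis}.

\begin{lemma}\label{lem:lin}
Let $\rho:\mathfrak A\to\mathfrak B$ be a $*$--homomorphism and let $\Sc\subseteq\mathfrak A$ be an operator system containing a set of unitaries that generates $\mathfrak A$. Suppose that $\rho(x)\ge0$ implies $x\ge0$, for all $n$ and all self--adjoint $x\in M_n(\Sc)$. Then $\rho$ is injective.
\end{lemma}
\begin{proof}
Let $\mathfrak A\subseteq B(\mathcal H)$. The restriction of $\rho$ to $\Sc$ has a u.c.p.\ inverse, which Arveson's theorem extends to a u.c.p.\ map $\Phi:\mathfrak B\to B(\mathcal H)$. The map $\Phi\circ\rho$ fixes the generating unitaries, so they lie in its multiplicative domain. Hence $\Phi\circ\rho$ is the identity on $\mathfrak A$.
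\end{proof}

We say that self--adjoint elements $a\in M_n(A)$ and $b\in M_n(B)$ are \emph{interpolated by $D$} if for every $\eps>0$ there is a self--adjoint $d\in M_n(D)$ such that
\[
a\le d\ \text{ in }M_n(A),\qquad d\le b+\eps1\ \text{ in }M_n(B).
\]
The next lemma is a form of the known description of operator system coproducts; see~\cite{Fr,Kav} for $D=\Cpx$ and~\cite{Cha} in general. (Kavruk~\cite{Kav} used coproducts to relate Riesz interpolation to the weak expectation property.) Our proof uses the theorem of Davidson and Kakariadis~\cite{DK} that u.c.p.\ maps $A\to B(\mathcal H)$ and $B\to B(\mathcal H)$ agreeing on $D$ have a common u.c.p.\ extension to $A*_DB$.

\begin{lemma}\label{lem:order}
We have $a\le b$ in $M_n(A*_DB)$ if and only if $a$ and $b$ are interpolated by $D$.
\end{lemma}
\begin{proof}
Sufficiency is clear. Suppose that no $d$ exists for some $\eps>0$. Then the affine space of pairs $(d-a,\,b+\eps1-d)$, with $d=d^*\in M_n(D)$, misses the open cone of positive invertible elements of $M_n(A)\oplus M_n(B)$. By the Hahn--Banach theorem there are positive functionals $\phi$ and $\psi$, not both zero, with
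\[
\phi(d-a)+\psi(b+\eps1-d)\le0\qquad(d=d^*\in M_n(D)).
\]
Thus $\phi=\psi$ on $M_n(D)$, and we may normalize both to be states. They extend to a state of $M_n(A)*_{M_n(D)}M_n(B)=M_n(A*_DB)$, whose value at $b-a$ is at most $-\eps$.
\end{proof}

\begin{thm}\label{thm:emb}
For any diagram~\eqref{eq:diag}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda$ is injective.
\item[(ii)] For every $n$, if $a\in M_n(A)$, $b\in M_n(B)$ and $\dt\in M_n(\Dt)$ are self--adjoint and $a\le\dt\le b$, then $a$ and $b$ are interpolated by $D$.
\item[(iii)] For every representation $\pi$ of $A*_DB$, the restrictions $\pi|_A$ and $\pi|_B$ extend to u.c.p.\ maps $\Phi$ on $\At$ and $\Psi$ on $\Bt$ that agree on $\Dt$.
\end{enumerate}
In {\rm(iii)} it suffices to consider a separating family of representations.
\end{thm}
\begin{proof}
Arveson's theorem shows that (i) implies (iii). Suppose (iii) holds for a separating family, and let $a\le\dt\le b$. For each $\pi$ in the family, $\pi(a)\le\Phi(\dt)=\Psi(\dt)\le\pi(b)$. So $a\le b$ in $M_n(A*_DB)$, and Lemma~\ref{lem:order} gives (ii).

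Assume (ii), and let $\Sc=A+B$. A self--adjoint element of $M_n(\Sc)$ has the form $b-a$ with $a$ and $b$ self--adjoint. If $\lambda(b-a)\ge0$, then Lemma~\ref{lem:order}, applied to the top row, gives $\dt$ with $a\le\dt\le b+\eps1$. By (ii), $a\le b+2\eps1$ in $M_n(A*_DB)$. As $\eps$ is arbitrary, $b-a\ge0$, and Lemma~\ref{lem:lin} gives (i).
\end{proof}

The two earlier results follow by taking $d=\dt$ and $d=E_D(\dt)$ in~(ii), where $E_D:\Dt\to D$ is the expectation. Condition~(iii) shows further that weak expectations suffice: it is enough to have u.c.p.\ maps $\At\to A^{**}$ and $\Bt\to B^{**}$ that fix $A$ and $B$ and restrict to the same map $\Dt\to D^{**}$.

\section{Non--embedding and undecidability}\label{sec:ex}

A symmetry is a self--adjoint unitary. We use the Pauli symmetries $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. In~\cite[Remark~3.8]{ADEL} it was left open whether $\lambda$ can have a kernel when $A\cap\Dt=D=B\cap\Dt$ and the map of algebraic free products is injective. It can.

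\begin{example}
Let $\At=\Bt=M_2$, $\Dt=C^*(\sigma_3)$, $D=\Cpx$ and $A=B=C^*(v)$, where $v=\frac35\sigma_3+\frac45\sigma_1$. Then $A\cap\Dt=D=B\cap\Dt$. We have $v-\frac45\le\frac35\sigma_3\le v+\frac45$, while a scalar interpolant would satisfy $\frac15\le d\le-\frac15+\eps$. So $\lambda$ is not injective.

The algebraic free product of $A$ and $B$ is the group algebra of the infinite dihedral group. Represent $\At$ identically on $\Cpx^2$, and $\Bt$ by conjugation with $\diag(1,e^{it})$. The product of the two copies of $v$ has normalized trace $(9+16\cos t)/25$. We thus obtain infinitely many inequivalent irreducible two--dimensional representations of the dihedral group. They separate its group algebra, because a nonzero Laurent polynomial has finitely many zeros. So the algebraic map is injective.
\end{example}

By a POVM we mean a finite family of positive matrices with sum $1$. We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY} in the following form. From a Turing machine one can compute a finite set $I$, an integer $m$, a rational probability vector $p$ on $I\times I$ and a $\{0,1\}$--valued function $V$ on $I^2\times\{1,\dots,m\}^2$ such that
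\[
\omega(P,Q)=\sum_{x,y,a,b}p(x,y)V(x,y,a,b)\,P^x_a\otimes Q^y_b
\]
has the following properties. If the machine does not halt, then $\omega(P,Q)\le\frac12$ for all families of POVMs $(P^x_a)_a$ and $(Q^y_b)_b$. If it halts, there are projection valued POVMs and a unit vector $\xi$ with $\langle\omega(P,Q)\xi,\xi\rangle=1$ and $(P^x_a\otimes1)\xi=(1\otimes Q^x_a)\xi$ for all $x,a$.

\begin{lemma}\label{lem:cube}
From a Turing machine one can compute $k$, vectors $w_1,\dots,w_r\in\Rats^k$ and a rational $\eta\in(0,1)$ with these properties.
\begin{enumerate}
\item[(a)] If the machine does not halt, every $k$--tuple of self--adjoint contractive matrices equals $(1-\eta)\sum_jw_jE_j$ for some POVM $(E_j)$.
\item[(b)] If it halts, some $k$--tuple of matrix symmetries is not of the form $\sum_jw_jE_j$ with $E_j\ge0$ and $\sum_jE_j\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We add a consistency test, as is usual for nonlocal games. For self--adjoint matrices $R^x_a$ and POVMs $Q$, put
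\[
W=\omega(R,Q)-4m^4\sum_{x,a}\big(R^x_a\otimes(1-Q^x_a)+(1-R^x_a)\otimes Q^x_a\big).
\]
We claim that $W\le\frac34$ if the machine does not halt and $0\le R^x_a\le1$. By dilation we may assume that all $R^x_a$ and $Q^y_b$ are projections. Each term of the last sum is then $(R^x_a\otimes1-1\otimes Q^x_a)^2$. For a unit vector $\xi$, let $\delta$ be the largest of the norms $\|(R^x_a\otimes1-1\otimes Q^x_a)\xi\|$. Define POVMs by $P^x_a=C_a^*C_a$, where $C_a=R^x_a(1-R^x_{a-1})\cdots(1-R^x_1)$ and the first factor is omitted when $a=m$. Moving the factors one at a time to the second tensor leg gives $\|((P^x_a-R^x_a)\otimes1)\xi\|\le2m\delta$. Hence $\langle W\xi,\xi\rangle\le\frac12+2m^2\delta-4m^4\delta^2\le\frac34$, as claimed.

Substitute $R^x_a=(1+X^x_a)/2$. Since $\sum_bQ^y_b=1$, we can write $W=\sum_{y,b}T_{y,b}\otimes Q^y_b$, with $T_{y,b}$ rational affine functions of the $X^x_a$. Introduce new variables $X'_{y,b}$, and add $X'_{y,b}/(32|I|)$ to $T_{y,b}$. Denote the tuple of all $k$ variables by $X$ and the resulting expression by $W(X,Q)$. Always $W(0,Q)\le0$. In the halting case, some tuple of symmetries violates the condition
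\begin{equation}\label{eq:W}
W(X,Q)\le\tfrac78\quad\text{for all }Q.
\end{equation}
We can compute $\eta$ so that, in the nonhalting case, \eqref{eq:W} holds whenever all $\|X_i\|\le(1-\eta)^{-1}$.

Condition~\eqref{eq:W} is equivalent to the existence of self--adjoint $Y_y$ with
\begin{equation}\label{eq:YZ}
\sum_yY_y=\tfrac78,\qquad Z_{y,b}:=Y_y-T_{y,b}(X)\ge0.
\end{equation}
Sufficiency is clear. For necessity, semidefinite duality shows that the least scalar $\sum_yY_y$ with $Y_y\ge T_{y,b}$ is the maximum of $\sum\operatorname{Tr}(T_{y,b}\rho_{y,b})$ over $\rho_{y,b}\ge0$ such that $\sum_b\rho_{y,b}=\rho$ is a density matrix independent of $y$. Write $\rho_{y,b}=\rho^{1/2}(Q^y_b)^t\rho^{1/2}$ with POVMs $Q$. This sum is then the value of $W(X,Q)$ at the Hilbert--Schmidt unit vector $\rho^{1/2}$.

Let $\Xi$ list the $X^x_a$, all but one of the $Y_y$, and the $Z_{y,b}$. Solving the equations in~\eqref{eq:YZ} for the $X'_{y,b}$ gives $X=L(\Xi)$ with $L$ rational affine. Moreover, $L(\Xi)$ satisfies~\eqref{eq:W} whenever all $Z_{y,b}\ge0$. When all $\|X_i\|\le(1-\eta)^{-1}$, \eqref{eq:YZ} bounds the entries of $\Xi$ by a computable integer $C$. Consider the simplex of scalar tuples $\Xi$ whose $Z$--coordinates are $\ge0$, whose other coordinates are $\ge-C$, and whose coordinates have average $\le C$. Let $w_1,\dots,w_r$ be the images of its vertices under $L$.

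In case (a), take the tuple $\Xi$ associated to $X/(1-\eta)$. The barycentric coordinates of the simplex, evaluated at $\Xi$, form the required POVM. For (b), note that $0$ and all $w_j$ satisfy~\eqref{eq:W}, and hence so does every $\sum_jw_jE_j$ with $E_j\ge0$ and $\sum_jE_j\le1$.
\end{proof}

\begin{thm}\label{thm:undec}
No algorithm decides whether $\lambda$ is injective for finite dimensional diagrams~\eqref{eq:diag} given by matrices with algebraic entries, even if $D=\Cpx$ and $\Dt=\Cpx^2$. Consequently, no computable function of $\dim\At$ and $\dim\Bt$ bounds the values of $n$ that must be tested in Theorem~\ref{thm:emb}{\rm(ii)}.
\end{thm}
\begin{proof}
Take the data of Lemma~\ref{lem:cube} and a small rational $\eps>0$, to be specified. Let $A=M_2\otimes M_{k+1}$, and let $\mathcal N$ be the space of self--adjoint elements of $A$ whose first $k$ diagonal entries vanish. This space is spanned by the symmetries in it that have entries in $\{0,\pm1,\pm i\}$. Indeed, any one off--diagonal pair of positions, or any one diagonal position after the $k$th, can be completed to such a symmetry by matching up the remaining indices; now change the sign of that block and subtract. Choose a basis $v_1,\dots,v_q$ of $\mathcal N$ consisting of such symmetries. Put $\Lambda_j=\eps\,\diag(w_j,0)$ and
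\[
v_j^\pm=\sigma_3\otimes\Lambda_j\pm\sigma_1\otimes(1-\Lambda_j^2)^{1/2}.
\]
Let $\mathcal V$ be the list of all $\pm v_l$ and all $v_j^\pm$. Let $\At=\bigoplus_{v\in\mathcal V}A$, with $A$ embedded diagonally, and let $z_A=(v)_{v\in\mathcal V}$. Let $B=M_2\otimes\Cpx^2$ and $s=(1,-1)\in\Cpx^2$. Let $\Bt=B\oplus B$, with $B$ embedded diagonally, and let $z_B\in\Bt$ have the two components
\[
\eps\,\sigma_3\otimes s\pm\sqrt{1-\eps^2}\,\sigma_1\otimes1.
\]
We form $\Dt=\Cpx^2$ by identifying the symmetries $z_A$ and $z_B$.

The finite dimensional representations $\pi$ of $A*_\Cpx B$ are separating~\cite{EL}. Write the space of $\pi$ as $\Cpx^{2k+2}\otimes\mathcal K$, with $A$ acting on the first factor. The u.c.p.\ extensions of $\pi|_A$ and $\pi|_B$ are bimodule maps, so their possible values are
\[
\Phi(z_A)=\sum_{v\in\mathcal V}v\otimes E_v,\qquad
\Psi(z_B)=\eps\,\pi(\sigma_3\otimes s)+\sqrt{1-\eps^2}\,\pi(\sigma_1\otimes1)\,t.
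\]
Here $(E_v)$ is any POVM on $\mathcal K$ and $t$ is any self--adjoint contraction in $\pi(B)'$.

Suppose the machine does not halt. Take $t=0$, and apply Lemma~\ref{lem:cube}(a) to the first $k$ diagonal entries of $\pi(\sigma_3\otimes s)$. With the resulting $E_j$,
\[
\eps\,\pi(\sigma_3\otimes s)-\frac{1-\eta}2\sum_j(v_j^++v_j^-)\otimes E_j=\sum_{l=1}^qv_l\otimes C_l,
\]
where the $C_l$ are self--adjoint with norm at most a computable constant times $\eps$. We fix $\eps$ so that this bound is at most $\eta/q$. Then $E_{v_j^\pm}=(1-\eta)E_j/2$ and $E_{\pm v_l}=(\eta/q\pm C_l)/2$ define a POVM with $\Phi(z_A)=\Psi(z_B)$. By Theorem~\ref{thm:emb}, $\lambda$ is injective.

Suppose the machine halts, and take $X$ as in Lemma~\ref{lem:cube}(b). Let the factor $M_2$ of $B$ act as the factor $M_2$ of $A$, and let $s$ act as $1\otimes\diag(X_1,\dots,X_k,1)$. For every $t$, the first $k$ diagonal entries of $\Psi(z_B)$ form the tuple $\eps X$. Those of $\Phi(z_A)$ form $\eps\sum_jw_j(E_{v_j^+}+E_{v_j^-})$. These cannot agree, so $\lambda$ is not injective.

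Finally, for fixed $n$, condition (ii) is a first order sentence over the real field, and so is decidable by Tarski's theorem.
\end{proof}

No conditional expectation $\Bt\to B$ sends $z_B$ to a scalar. So the hypothesis of~\cite[Proposition~2.4]{ADEL} is not necessary for injectivity, even in finite dimensions.

\section{An application to residual finite dimensionality}\label{sec:rfd}

We write r.f.d.\ for residually finite dimensional, meaning that the finite dimensional representations separate points. Exel and Loring~\cite{EL} showed that this property passes to free products. For finite dimensional $A$ and $B$, it is proved in~\cite[Theorem~4.2]{ADEL}, building on~\cite{BD}, that $A*_DB$ is r.f.d.\ exactly when $A$ and $B$ have faithful tracial states agreeing on $D$. Li and Shen~\cite{LiS} settled the case of separable $A$ and $B$ with $D$ finite dimensional. For central $D$, sufficient conditions were found by Korchagin~\cite{Kor}, Courtney and Shulman~\cite{CS}, Chirvasitu~\cite{Chi} and Shulman~\cite{Sh22}. Here we make no assumption on the algebras.

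Let $\Tc$ be the convex set of pairs $\tau=(\tau_A,\tau_B)$ of tracial states that agree on $D$ and have finite dimensional GNS representations. Denote these representations by $x\mapsto x_\tau$. They have the same kernel on $D$, so we obtain finite dimensional inclusions $A_\tau\supseteq D_\tau\subseteq B_\tau$. For self--adjoint $a\in M_n(A)$ and $b\in M_n(B)$, put
\[
K_\tau(a,b)=\{d=d^*\in M_n(D):a_\tau\le d_\tau\le b_\tau\}.
\]

\begin{thm}\label{thm:rfd}
The algebra $A*_DB$ is r.f.d.\ if and only if, for all $n$, every pair $a,b$ such that $K_\tau(a,b)\ne\emptyset$ for all $\tau\in\Tc$ is interpolated by $D$.
\end{thm}
\begin{proof}
Suppose $A*_DB$ is r.f.d.\ and all $K_\tau(a,b)$ are nonempty. A finite dimensional representation $\pi$ gives $\tau\in\Tc$ by composition with the normalized trace, and then $\pi(a)\le\pi(d)\le\pi(b)$ for $d\in K_\tau(a,b)$. So $a\le b$, and Lemma~\ref{lem:order} applies.

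Conversely, assume the condition, and consider $\rho:A*_DB\to\prod_\tau A_\tau*_{D_\tau}B_\tau$. If $\rho(b-a)\ge0$, then $K_\tau(a,b+\eps1)\ne\emptyset$ for all $\tau$ and all $\eps>0$, by Lemma~\ref{lem:order}. Hence $a\le b$, and $\rho$ is injective by Lemma~\ref{lem:lin}. Each factor of the product is r.f.d.\ by~\cite[Theorem~4.2]{ADEL}.
\end{proof}

Compactness now recovers the theorem of Li and Shen, in terms of traces and without separability.

\begin{cor}
If $D$ is finite dimensional, then $A*_DB$ is r.f.d.\ if and only if no nonzero positive element of $A$ or of $B$ is annihilated by every $\tau\in\Tc$.
\end{cor}
\begin{proof}
Necessity is clear. Conversely, some $\tau_0\in\Tc$ is faithful on $D$, so $K_{\tau_0}(a,b)$ is compact. We have $K_{(\tau+\tau')/2}=K_\tau\cap K_{\tau'}$. So if the closed sets $K_\tau(a,b)$ are all nonempty, they have a common element $d$. The hypothesis gives $a\le d\le b$.
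\end{proof}

\section{Amalgams of virtually abelian groups}\label{sec:groups}

For infinite dimensional $D$, passing from local to global interpolation is a real problem. We solve it in rank two by approximating measures on the torus $X=\Reals^2/\Ints^2$.

For finite positive measures, let $\sqrt{\mu\nu}$ be the measure whose density is the geometric mean of the densities of $\mu$ and $\nu$. This operation is monotone, homogeneous and jointly concave, and it is uniformly norm continuous on bounded sets. By the Cauchy--Schwarz inequality, for a measurable map $\varrho$ and a probability density $k$,
\begin{equation}\label{eq:CS}
\varrho_*\sqrt{\mu\nu}\le\sqrt{(\varrho_*\mu)(\varrho_*\nu)},\qquad\sqrt{\mu\nu}*k\le\sqrt{(\mu*k)(\nu*k)}.
\end{equation}
For continuous $f\ge0$, the integral $\int f\,d\sqrt{\mu\nu}$ is the infimum of $\frac12(\int fh\,d\mu+\int f/h\,d\nu)$ over continuous $h>0$. It is therefore weak$^*$ upper semicontinuous.

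Let $F$ be a finitely generated free group acting on $X$ through a homomorphism to $\SL_2(\Ints)$. Let $S$ consist of the identity $e$, the free generators and their inverses. Put $\mu_s=\sqrt{\mu\cdot s^{-1}\mu}$, so that $\mu_e=\mu$ and $s\mu_s=\mu_{s^{-1}}$. If $\mu$ is quasi--invariant, then $\mu_s=r_s\mu$, where $r_g=(d(g^{-1}\mu)/d\mu)^{1/2}$. A \emph{torsion measure} is a probability measure supported on finitely many points of finite order. The following is proved in~\S\ref{sec:torus}.

\begin{prop}\label{prop:torus}
Let $f_s>0$, for $s\in S$, be continuous functions on $X$ with $f_{s^{-1}}(sx)=f_s(x)$. Then the functional
\[
\Ec(\mu)=\sum_{s\in S}\int f_s\,d\mu_s
\]
has the same supremum over torsion measures as over all probability measures.
\end{prop}

\begin{prop}\label{prop:semidirect}
For every homomorphism $F\to\SL_2(\Ints)$, the algebra $C^*(\Ints^2\rtimes F)$ is r.f.d.
\end{prop}
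\begin{proof}
The algebra is the full crossed product $C(X)\rtimes F$ for the dual action. Let $u_s$ be its canonical unitaries, and let $\Sc=\sum_{s\in S}C(X)u_s^{-1}$. Take a faithful separable representation $\pi$ of infinite multiplicity. It can be realized on $L^2(X,\mu;\ell^2)$, where $\mu$ is a quasi--invariant probability measure, $C(X)$ acts by multiplication, and $(u_s^{-1}\xi)(x)=r_s(x)c_s(x)\xi(sx)$ with $c_s(x)$ unitary. Thus
\begin{equation}\label{eq:coef}
\langle\pi(\varphi u_s^{-1})\xi_i,\xi_j\rangle=\int\varphi(x)\langle c_s(x)\xi_i(sx),\xi_j(x)\rangle\,d\mu_s(x).
\end{equation}

Let $K$ be the convex set of tuples of measures $(\theta_s)_{s\in S}$ such that $\theta_e=\nu$ is a torsion measure and $0\le\theta_s\le\nu_s$. We claim that $(\mu_s)$ is in the weak$^*$ closure of $K$. Otherwise there are real continuous $f_s$ with $\sum\int f_s\,d\mu_s>\sup_K\sum\int f_s\,d\theta_s$. This inequality persists when we replace $f_s$, for $s\ne e$, by its positive part plus a small constant, and add a large constant to $f_e$. It also persists when we then average $f_s$ with $f_{s^{-1}}\circ s$. This contradicts Proposition~\ref{prop:torus}, and proves the claim.

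Fix $\xi_1,\dots,\xi_n$. In~\eqref{eq:coef} we can approximate the $\xi_i$ by continuous functions with values in some $\Cpx^N$. By Lusin's theorem, we can then approximate the compression of $c_s$ to $\Cpx^N$ by a continuous function with contractive values. We keep the same names for these approximants. Choose $(\theta_s)\in K$ close to $(\mu_s)$, with $\theta_e=\nu$, and a finite invariant set $Y$ of torsion points supporting $\nu$.

Let $C(X)$ act on $\ell^2(Y;\Cpx^{2N})$ by multiplication. For each free generator $s$, put $(u_s^{-1}\zeta)(y)=c'_s(y)\zeta(sy)$, where $c'_s(y)$ is a unitary dilation of the contraction $(d\theta_s/d\nu_s)(y)\,c_s(y)$. Since $F$ is free, this defines a representation. Its coefficients at the vectors $\zeta_i(y)=\nu(\{y\})^{1/2}\xi_i(y)\oplus0$ are the integrals~\eqref{eq:coef} with $\theta_s$ in place of $\mu_s$. The coefficients for inverses of generators follow by taking adjoints. So an element of $M_n(\Sc)$ that is positive in all these finite dimensional representations is positive in $\pi$. Apply Lemma~\ref{lem:lin}.
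\end{proof}

\begin{thm}\label{thm:groups}
Let $\Gamma_1$ and $\Gamma_2$ be finitely generated virtually abelian groups of rank at most two, with a common subgroup $\Gamma_0$ of finite index in both. Then $C^*(\Gamma_1)*_{C^*(\Gamma_0)}C^*(\Gamma_2)$ is r.f.d.\ if and only if $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$ is residually finite.
\end{thm}
\begin{proof}
The algebra is $C^*(\Gamma)$, and necessity is Mal'cev's theorem on finitely generated linear groups. Suppose $\Gamma$ is residually finite. We first find a finite index subgroup of $\Gamma_0$ that is normal in $\Gamma$. This is clear if one of the indices $[\Gamma_i:\Gamma_0]$ is $1$ or both are $2$, so exclude these cases.

Let $K$ be the closure of $\Gamma_0$ in the profinite topology of $\Gamma$, and suppose $K_1=K\cap\Gamma_1\ne\Gamma_0$. The closures of $\Gamma_1$ and $\Gamma_2$ are virtually abelian, while a proper amalgam contains a nonabelian free group unless both indices are $2$. The closure of $\Gamma_2$ contains $K_1*_{\Gamma_0}\Gamma_2$, so $[\Gamma_2:\Gamma_0]=2$. Any $b\in\Gamma_2\setminus\Gamma_0$ then normalizes $\Gamma_0$ and $K$. So the closure of $\Gamma_1$ contains $\Gamma_1*_{\Gamma_0}bK_1b^{-1}$, and $[\Gamma_1:\Gamma_0]=2$, a contradiction. Thus $K\cap\Gamma_1=\Gamma_0$, and likewise $K\cap\Gamma_2=\Gamma_0$. Hence some finite index normal subgroup $N$ of $\Gamma$ has $N\Gamma_0\cap\Gamma_i=\Gamma_0$ for $i=1,2$. The group $N\cap\Gamma_1=N\cap\Gamma_2$ is as required.

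Passing to a characteristic subgroup, we get a normal subgroup $\Ints^d$ of $\Gamma$, with $d\le2$. The quotient is an amalgam of finite groups, and so is virtually free. Therefore $\Gamma$ has a finite index subgroup $\Ints^d\rtimes F$, with $F$ free and acting through $\SL_d(\Ints)$. This subgroup embeds in a group covered by Proposition~\ref{prop:semidirect}, so its C$^*$--algebra is r.f.d. Every representation of $\Gamma$ is contained in the representation induced from its restriction to this subgroup. It is therefore weakly contained in finite dimensional ones.
\end{proof}

\begin{cor}
The algebra $C^*(\Ints^2\rtimes\SL_2(\Ints))$ is r.f.d.
\end{cor}
\begin{proof}
The group is residually finite, and is the amalgam of $\Ints^2\rtimes\Ints/4$ and $\Ints^2\rtimes\Ints/6$ over $\Ints^2\rtimes\Ints/2$.
\end{proof}

\begin{remark}
The representations constructed in Proposition~\ref{prop:semidirect} factor through virtually free groups $(\Ints/q)^2\rtimes F$. These have property FD~\cite{LuS}: all their representations are weakly contained in those with finite image. Inducing as above, we see that $\Ints^2\rtimes\SL_2(\Ints)$ has property FD as well.
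\end{remark}

Residually finite groups whose C$^*$--algebras are not r.f.d.\ were first found by Bekka~\cite{Bek}. The next example adapts the usual proof of relative property~(T), as in~\cite{Bur}, to show that Theorem~\ref{thm:groups} fails in rank four. Taking products with $\Ints^j$ covers all higher ranks.

\begin{example}
Let a prime denote Galois conjugation in $\Rats(\sqrt2)$. Put $L=\{(z,z'):z\in\Ints[\sqrt2]^2\}$ and $Y=(\Reals^2\times\Reals^2)/L$. The group $\operatorname{GL}_2(\Ints[\sqrt2])$ acts on $Y$ by $g(x,y)=(gx,g'y)$, and hence on the dual group $N\cong\Ints^4$. Let $u=(\sqrt2-1)^j$. Let $\Lambda_1$ be the group of signed permutation matrices, and let $\Lambda_2$ be generated by the involution $\left(\begin{smallmatrix}1&u\\0&-1\end{smallmatrix}\right)$. The group
\[
\Gamma=(N\rtimes\Lambda_1)*_N(N\rtimes\Lambda_2)
\]
is residually finite, since its quotients $\Gamma/qN$ are virtually free. For large $j$, the algebra $C^*(\Gamma)$ is not r.f.d.
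\end{example}
\begin{proof}
Some elements of $\Lambda_1*\Lambda_2$ act as $g_1=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ and $g_2=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$. A point of $Y$ fixed by nontrivial powers of both has finite order. So the spectral measures on $Y$ of finite dimensional representations are supported on torsion points.

Choose a disc $O$ about $0$ such that $O\times O$ injects into $Y$, and an open disc $\Omega$ with closure in $O\setminus\{0\}$. Represent $\Gamma$ on $L^2(\Reals^2)$, letting $C(Y)$ act by evaluation at $(x,0)$ and the matrices act linearly. Let $\xi$ be the normalized indicator function of $\Omega$. Take $j$ so large that $g_i^{\pm1}\Omega\subseteq O$, $\|g_i\xi-\xi\|<1/100$ and $|u'|>2$. Let $U=\Omega\times O_1$, where $O_1\subseteq O$ is a disc about $0$ with $(g_i')^{\pm1}O_1\subseteq O$.

If $C^*(\Gamma)$ were r.f.d., the state of $\xi$ would be a limit of finite dimensional vector states. This would give a torsion measure $\nu$ on $Y$ with $\nu(U)>0.9$ and $\|g_i\nu-\nu\|<1/50$. A torsion point of $U$ has the form $(z,z')$ with $z\ne0$, so its coordinate $y=z'$ is nonzero. Let $U_1$ be the part of $U$ where $y\ne0$ and $|y_1|\le|y_2|$. The sets $U_1$, $g_1U_1$ and $g_1^{-1}U_1$ are disjoint, so $3\nu(U_1)\le1.04$. Using $g_2$, we get the same bound where $y\ne0$ and $|y_2|\le|y_1|$. Hence $\nu(U)<0.7$, a contradiction.
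\end{proof}

\section{Measures on the torus}\label{sec:torus}

We now prove Proposition~\ref{prop:torus}. A measure violating it gives a reversible Markov chain with positive entropy. We show that the measure has dimension $0$ or $2$ at almost all scales, and rule out both values. The use of Bourgain's projection theorem for toral automorphisms originates in~\cite{BFLM}, which treats random walks with fixed transition probabilities. Ours depend on the point, and we exploit reversibility. Averaging entropy over scales follows Hochman and Shmerkin~\cite{HS}.

Logarithms are to base $2$. For a probability measure $\nu$ on $[0,1)^2$ or $\Reals$, let $H_m(\nu)$ be its entropy with respect to dyadic cells of side $2^{-m}$. Directions (lines through $0$) are represented by unit vectors $v$, and $\pi_v:\Reals^2\to\Reals$ is the orthogonal projection with kernel $\Reals v$. Put
\[
\Delta_m(\nu,v)=H_m(\pi_v\nu)-\tfrac12H_m(\nu)\ge-m.
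\]
Counting the cells that meet a strip, or an intersection of two strips, gives
\begin{align}
|\Delta_m(\nu,v)-\Delta_m(\nu,w)|&\le\log(1+2^m\angle(v,w))+O(1),\label{eq:near}\\
\Delta_m(\nu,v)+\Delta_m(\nu,w)&\ge\log\angle(v,w)-O(1).\label{eq:far}
\end{align}
A measure $\sigma$ on directions is \emph{$(C,\kappa)$--regular} if every arc of radius $\rho$ has measure at most $C\rho^\kappa$.

We need Bourgain's theorem~\cite{Bou}, in the form of~\cite[Theorem~1]{He}. It is stated there for a fixed $\alpha$ and with covering numbers. The version below follows by shrinking $\eps_0$ and using compactness in $\alpha$.

\begin{thm}\label{thm:bourgain}
Given $\kappa,\eta>0$, there is $\eps_0>0$ such that the following holds for all small $\delta$ and all $\alpha\in[\eta,2-\eta]$. Let $Z\subseteq[0,1)^2$ be $\delta$--separated, with $|Z|\ge\delta^{-\alpha+\eps_0}$ and $|Z\cap B(y,\rho)|\le\delta^{-\eps_0}\rho^\kappa|Z|$ for all $y$ and all $\rho\ge\delta$. Let $\sigma$ be a $(\delta^{-\eps_0},\kappa)$--regular probability measure. Then for all $v$ outside a set of $\sigma$--measure at most $\delta^{\eps_0}$, and all $Z'\subseteq Z$ with $|Z'|\ge\delta^{\eps_0}|Z|$, at least $\delta^{-\alpha/2-\eps_0}$ intervals of length $\delta$ are needed to cover $\pi_vZ'$.
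\end{thm}

\begin{lemma}\label{lem:proj}
Given $\kappa,\eta>0$, there is $\eps\in(0,1)$ with the following property. For a probability measure $\nu$ on $[0,1)^2$, let $2^{-J_j(y)}$ be the mass of the dyadic square of side $2^{-j}$ containing $y$. Let $G$ be the set where
\begin{equation}\label{eq:good}
J_j>\eta j-\eps m\quad(1\le j\le m),\qquad J_m<(2-\eta)m.
\end{equation}
Then, for every $(C,\kappa)$--regular probability measure $\sigma$ and $m\ge2$,
\[
\int\Delta_m(\nu,v)\,d\sigma(v)\ge\eps m\,\nu(G)-O(\log m),
\]
with an implied constant depending only on $C$, $\kappa$ and $\eta$.
\end{lemma}
\begin{proof}
Take $\eps_0$ from Theorem~\ref{thm:bourgain} for the parameters $\min(\kappa,\eta)$ and $\eta/2$. Let $\eps=\min(\eps_0,\eta,1)/4$ and $\delta=2^{-m}$; we may assume $m$ is large. Partition the square into the complement of $G$ and the sets $G_i=G\cap\{i\le J_m<i+1\}$. Let $\nu=\sum q_i\nu_i$ be the corresponding decomposition into at most $2m+2$ probability measures. Concavity of entropy, and its convexity up to the entropy of the weights, give
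\[
\Delta_m(\nu,v)\ge\sum q_i\Delta_m(\nu_i,v)-O(\log m).
\]
Integrating~\eqref{eq:far} against $\sigma\times\sigma$ shows that $\int\Delta_m(\nu_i,v)\,d\sigma\ge-O(1)$ for every piece. The pieces with $q_i<m^{-2}$ have total mass $O(1/m)$.

Consider $G_i$ with $q_i\ge m^{-2}$. Put $\alpha=i/m\in[\eta/2,2-\eta]$, and let $Z$ be the set of centers of the squares of side $\delta$ that make up $G_i$. Moving the mass of $\nu_i$ to these centers changes $\Delta_m$ by $O(1)$. The resulting measure is uniform on $Z$ up to a factor $2$, and $m^{-2}2^i\le|Z|\le2^{i+1}$. By~\eqref{eq:good}, a dyadic square of side $2^{-j}$ contains at most the proportion $2m^22^{\eps m-\eta j}$ of $Z$. So Theorem~\ref{thm:bourgain} applies. For nonexceptional $v$, it shows that the dyadic intervals of length $\delta$ having $\pi_v\nu_i$--mass at least $2\delta^{\alpha/2+\eps_0}$ have total mass at most $2\delta^{\eps_0}$. Thus $H_m(\pi_v\nu_i)\ge(\alpha/2+\eps_0)m-O(1)$, while $H_m(\nu_i)\le\alpha m+1$. Hence $\int\Delta_m(\nu_i,v)\,d\sigma\ge\eps_0m-O(1)$. Summing over $i$ finishes the proof.
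\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $\beta_0$ be the supremum of $\Ec$ over torsion measures and $\beta$ its maximum over all probability measures. Suppose $\beta>\beta_0$.

\smallskip\noindent\emph{Step 1: a reversible chain.}
The maximizers form a compact convex set; let $\mu$ be an extreme point of it. If $s^{-1}\mu$ had a nonzero part $\nu$ singular to $\mu$, then $(\mu+\eps\nu)_s\ge\mu_s+\sqrt\eps\,\nu$, contradicting maximality for small $\eps$. So $\mu$ is quasi--invariant. It is ergodic, because $\Ec$ is additive over invariant sets.

The operator $T\psi=\sum_sf_sr_s\cdot(\psi\circ s)$ on $L^2(\mu)$ is self--adjoint and preserves positivity, and $\langle T\psi,\psi\rangle=\Ec(\psi^2\mu)$ for $\psi\ge0$. Hence $T\le\beta$ and $T1=\beta1$. So
\[
p(x,s)=f_s(x)r_s(x)/\beta
\]
satisfies $\sum_sp(x,s)=1$. In particular each $r_s$ is bounded. It is also bounded below, since $r_s(x)r_{s^{-1}}(sx)=1$.

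Let $x_0$ have law $\mu$, and let $x_n=s_nx_{n-1}$, where $s_n$ is chosen with probabilities $p(x_{n-1},\cdot)$. Let $g_n\in\SL_2(\Ints)$ be the matrix of $s_n\cdots s_1$, and put $p_n(x,g)=\Prob(g_n=g\mid x_0=x)$. The measure $p(x,s)\,d\mu(x)=f_s\,d\mu_s/\beta$ is invariant under $(x,s)\mapsto(sx,s^{-1})$. So the chain is stationary, ergodic and reversible: $(x_n,g_n^{-1})$ has the same law as $(x_0,g_n)$.

\smallskip\noindent\emph{Step 2: two consequences of $\beta_0<\beta$.}
First,
\begin{equation}\label{eq:ac}
\Ec(\nu)\le\beta_0\|\nu\|\quad\text{for all absolutely continuous }\nu.
\end{equation}
For continuous densities this follows by taking Riemann sums over the invariant sets $q^{-1}\Ints^2/\Ints^2$. The general case follows by norm continuity.

Next, define a self--adjoint operator on $\ell^2(\SL_2(\Ints))$ by $(T_x\xi)(g)=\sum_sf_s(gx)\xi(sg)$. If $x$ is a torsion point and $\xi\ge0$ has finite support, the Cauchy--Schwarz inequality gives $\langle T_x\xi,\xi\rangle\le\Ec(\sum_g\xi(g)^2\delta_{gx})\le\beta_0\|\xi\|^2$. By continuity, $\|T_x\|\le\beta_0$ for all $x$. The cocycle identity for $r$ now gives
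\[
p_n(x,g)=\beta^{-n}r_g(x)\langle T_x^n\delta_g,\delta_1\rangle\le(\beta_0/\beta)^nr_g(x).
\]
The quantity $\log r_{g_n}(x_0)$ is a Birkhoff sum whose terms have mean zero, by reversibility. So it is almost surely $o(n)$. Hence there is $c>0$ such that, almost surely,
\begin{equation}\label{eq:decay}
p_n(x_0,g_n)\le2^{-cn}\quad\text{for all large }n.
\end{equation}

\smallskip\noindent\emph{Step 3: the contracted direction.}
Almost surely $\|g_n\|=2^{\chi n+o(n)}$ for a constant $\chi$. Only $O(R^4)$ integer matrices have norm at most $R$, so~\eqref{eq:decay} forces $\chi>0$. By Oseledets' theorem there is a random direction $v$ with $\|g_nv\|=2^{-\chi n+o(n)}$. Let $\sigma_x$ be the law of $v$ given $x_0=x$.

Put $\gamma=c/8$. Let $\Omega_{n_0}$ be the event that, for all $n\ge n_0$,
\[
\|g_n\|\le2^{(\chi+\gamma)n},\qquad\|g_nv\|\le2^{(\gamma-\chi)n},\qquad p_n(x_0,g_n)\le2^{-cn}.
\]
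Then $\Prob(\Omega_{n_0})\to1$. Fix a direction $w$ and $n\ge n_0$. If $\Omega_{n_0}$ occurs and $\angle(v,w)\le2^{-2\chi n}$, then $\|g_nw\|\le2\cdot2^{(\gamma-\chi)n}$. The rows of $g_n$ are then primitive integer vectors in a fixed rectangle of area $O(2^{2\gamma n})$ centered at $0$. There are $O(2^{2\gamma n})$ such vectors, since consecutive nonparallel ones span with $0$ disjoint triangles of area at least $\frac12$. So
\[
\Prob\big(\Omega_{n_0},\ \angle(v,w)\le2^{-2\chi n}\mid x_0\big)=O(2^{4\gamma n-cn})=O(2^{-cn/2}).
\]
Thus the part of $\sigma_x$ coming from $\Omega_{n_0}$ is $(C,\kappa)$--regular, where $\kappa=c/(4\chi)$ and $C$ depends on $n_0$ but not on $x$.

\smallskip\noindent\emph{Step 4: an entropy identity.}
Let $\Pc_t$ be the partition of $X=[0,1)^2$ into dyadic squares of side $2^{-t}$, and $\Pc_t(x)$ the square containing $x$. For a measure $\omega$, let $\omega^{x,t}$ be its normalized restriction to $\Pc_t(x)$, rescaled to $[0,1)^2$. Fix a free ultrafilter, and let $\Mean$ be the limit along it of the averages over $1\le t\le N$. This is a shift invariant mean. With $\ell=\lfloor\chi n\rfloor$, we claim that
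\begin{equation}\label{eq:identity}
\Mean\iint\Delta_{2\ell}(\mu^{x,t},v)\,d\sigma_x(v)\,d\mu(x)=o(n).
\end{equation}

Fix $n$. For each of the finitely many values $g$ of $g_n$, let $\omega_g$ be the law of $x_0$ given $g_n=g$. Let $w_g$ be a direction most contracted by $g$, and put $u_g=\big|\log\|g\|-\ell\big|$. By reversibility, $\Pc_t(x_n)$ and $\Pc_t(x_0)$ have the same conditional entropy given $g_n$. That is,
\begin{equation}\label{eq:rev}
\sum_g\Prob(g_n=g)\big(H(\omega_g,g^{-1}\Pc_t)-H(\omega_g,\Pc_t)\big)=0.
\end{equation}
For large $t$, cut each square of $\Pc_{t-\ell}$ into strips of width $2^{-t-\ell}$ parallel to $w_g$. Since $\det g=1$, each atom of this partition meets at most $2^{O(u_g+1)}$ atoms of $g^{-1}\Pc_t$, and conversely. Therefore
\[
H(\omega_g,g^{-1}\Pc_t)=H(\omega_g,\Pc_{t-\ell})+\int H_{2\ell}(\pi_{w_g}\omega_g^{x,t-\ell})\,d\omega_g(x)+O(u_g+1).
\]
By shift invariance, the mean of $H(\omega_g,\Pc_t)-H(\omega_g,\Pc_{t-\ell})$ is half the mean of
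\[
H(\omega_g,\Pc_{t+2\ell})-H(\omega_g,\Pc_t)=\int H_{2\ell}(\omega_g^{x,t})\,d\omega_g(x).
\]
As $\Exp\,u_{g_n}=o(n)$, equation~\eqref{eq:rev} becomes $\Mean\,\Exp\,\Delta_{2\ell}(\omega_{g_n}^{x_0,t},w_{g_n})=o(n)$.

Since $\omega_g\ll\mu$, martingale convergence gives $\|\omega_g^{x,t}-\mu^{x,t}\|\to0$ as $t\to\infty$, for $\omega_g$--almost every $x$. As $n$ is fixed, we may replace $\omega_{g_n}$ by $\mu$ without changing the mean. Finally, $\sin\angle(v,w_{g_n})\le\|g_nv\|/\|g_n\|=2^{-2\chi n+o(n)}$ almost surely. By~\eqref{eq:near} and bounded convergence, replacing $w_{g_n}$ by $v$ costs $o(n)$. This proves~\eqref{eq:identity}.

\smallskip\noindent\emph{Step 5: the dimension is $0$ or $2$.}
Put $J_{t,j}(x)=\log\big(\mu(\Pc_t(x))/\mu(\Pc_{t+j}(x))\big)$. Then $J_{t,j}=\sum_{i<j}J_{t+i,1}$ and $\mu\{J_{t,j}>2j+u\}\le2^{-u}$. Hence the laws of the sequence $(J_{t+i,1})_{i\ge0}$, averaged over $t\le N$, converge weakly along the ultrafilter. The limit is the law of a stationary integrable sequence, whose partial sums we call $J_j$. By Birkhoff's theorem, $J_j/j$ converges almost surely to a random variable $\alpha\in[0,2]$. Uniform integrability gives
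\begin{equation}\label{eq:alpha}
\Exp\,\alpha=\Mean\int J_{t,1}\,d\mu=\lim_NH(\mu,\Pc_N)/N,
\end{equation}
where the limit is along the ultrafilter.

Fix $\eta>0$, take $\eps$ from Lemma~\ref{lem:proj}, and let $m=2\ell$. Let $b_m$ be the mean over $t$ of the $\mu$--measure of the set where $(J_{t,j})_j$ satisfies~\eqref{eq:good}. Apply the lemma to $\mu^{x,t}$ and the normalized regular part of $\sigma_x$, whenever that part has mass at least $\frac12$. Use $\Delta_m\ge-m$ for everything else. The left side of~\eqref{eq:identity} is then at least
\[
\eps m\,b_m-4m\big(1-\Prob(\Omega_{n_0})\big)-O_{n_0}(\log m).
\]
Letting $n\to\infty$ and then $n_0\to\infty$ gives $b_m\to0$. On the event $\eta<\alpha<2-\eta$, however, the open conditions~\eqref{eq:good} hold for all large $m$. So this event has probability zero, and $\alpha\in\{0,2\}$ almost surely.

\smallskip\noindent\emph{Step 6: dimension $2$ is impossible.}
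Suppose $\Prob(\alpha=2)>b>0$. Given $m$, choose a multiple $M\ge m^2$ of $2m$ with $\Prob(J_M>(2-m^{-2})M)>b$. There is $t\ge m$ such that $G_m=\{J_{t,M}>(2-m^{-2})M\}$ has $\mu(G_m)>b$. Let $\nu^m=\mu|_{G_m}$, and let $h_j(x)=4^j\nu^m(\Pc_j(x))$ be its density at scale $j$. As $G_m$ is a union of squares of $\Pc_{t+M}$,
\[
\int\log\frac{h_{t+M}}{h_t}\,d\nu^m=\int\Big(2M-J_{t,M}+\log\frac{\mu(\Pc_t(x))}{\nu^m(\Pc_t(x))}\Big)d\nu^m\le\frac M{m^2}+1.
\]
The left side is the sum of the relative entropies over $M/(2m)$ consecutive windows of length $2m$. One of these is at most $4/m$. If $t_m\ge m$ is the center of that window, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\|h_{t_m+m}-h_{t_m-m}\|_1\to0.
\end{equation}

For a compactly supported probability density $k$ on $\Reals^2$, let $k_m$ be its dilate by the factor $2^{-t_m}$. Call a sequence of positive measures $\theta^m$, all dominated by one multiple of $\mu$, \emph{flat} if $\|\theta^m*k_m-\theta^m*k'_m\|\to0$ for all such $k$ and $k'$. By continuity of translation in $L^1$,
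\[
\|\nu^m*k_m-h_{t_m+m}*k_m\|\to0,\qquad\|h_{t_m-m}*k_m-h_{t_m-m}\|\to0.
\]
So $(\nu^m)$ is flat, by~\eqref{eq:pinsker}. Flatness is preserved by sums, and by each $s\in S$, because $s(\theta*k_m)=s\theta*(sk)_m$. It is also preserved under multiplication by a fixed bounded function $\ge0$. This is clear for continuous functions, and follows in general by approximation in $L^1(\mu)$.

Let $P\varphi(x)=\sum_sp(x,s)\varphi(sx)$ be the Markov operator. Fix $K$ and put $\varphi_m=K^{-1}\sum_{i<K}P^i1_{G_m}$. Since $(P\varphi)\mu=\sum_sp(\cdot,s)r_s^{-2}\,s^{-1}(\varphi\mu)$, the sequence $\theta^m=\varphi_m\mu$ is flat. We have $\|\theta^m\|=\mu(G_m)>b$ and
\[
\Exp|\varphi_m(x_0)-\varphi_m(x_1)|^2=2\langle\varphi_m-P\varphi_m,\varphi_m\rangle\le2/K.
\]
Hence
\[
\Ec(\theta^m)=\beta\,\Exp\sqrt{\varphi_m(x_0)\varphi_m(x_1)}\ge\beta\big(\|\theta^m\|-\sqrt{2/K}\big).
\]
By flatness, $\|s^{-1}(\theta^m*k_m)-(s^{-1}\theta^m)*k_m\|\to0$. So~\eqref{eq:CS} and the continuity of the $f_s$ give $\Ec(\theta^m*k_m)\ge\Ec(\theta^m)-o(1)$. Comparing with~\eqref{eq:ac}, we get $(\beta-\beta_0)b\le\beta\sqrt{2/K}$, which is false for large $K$.

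\smallskip\noindent\emph{Step 7: dimension $0$ is impossible.}
We now know that $\alpha=0$ almost surely. Fix a small $\gamma>0$. By~\eqref{eq:alpha}, there are arbitrarily large $N$ for which some union $U$ of at most $2^{\gamma N}$ squares of $\Pc_N$ has $\mu(U)\ge1-\gamma$. Let $n=\lceil2\gamma N/c\rceil$. For large $N$, by~\eqref{eq:decay}, the event that $x_n\in U$ and $p_n(x_0,g_n)\le2^{-cn}$ has probability at least $1-2\gamma$. So for all $x$ outside a set of measure $4\gamma$, at least $2^{cn-1}$ matrices of $S$--length at most $n$ send $x$ into $U$. At least $2^{cn/2-1}$ of them send $x$ into one square.

These matrices cannot all agree on a nonzero rational vector. For they would then lie in one coset of its stabilizer, an infinite cyclic group $\langle h\rangle$. But $h^j$ moves every vertex of the Bass--Serre tree of $\SL_2(\Ints)$ by at least $|j|$, so such a coset contains only $O(n)$ matrices of length at most $n$. Thus the rows of their differences span $\Rats^2$.

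Two independent rows form an integer matrix $L$ with $\det L\ne0$ and $\|L\|\le2^{O(n)}$, such that $Lx$ is within $O(2^{-N})$ of $0$ in $X$. If $\gamma$ is small enough, then $\|L\|\le2^{N/20}$. So $x$ is within $2^{-N/2}$ of the finite invariant set $R$ of points of order at most $2^{N/10}$.

Let $W$ be the closed $2^{-N/2}$--neighborhood of $R$ and let $\nu=\mu|_W$, so that $\|\mu-\nu\|\le4\gamma$. Distinct points of $R$ are at least $2^{-N/5}$ apart. Hence, for large $N$, the nearest point map $\varrho:W\to R$ satisfies $\varrho(sx)=s\varrho(x)$ whenever $x,sx\in W$. As $\nu_s$ is carried by such $x$, the Cauchy--Schwarz inequality gives $\varrho_*(\nu_s)\le(\varrho_*\nu)_s$. Therefore
\[
\beta_0\ge\Ec(\varrho_*\nu)\ge\Ec(\nu)-o(1)\ge\beta-O(\sqrt\gamma)-o(1)
\]
as $N\to\infty$. Letting $\gamma\to0$ contradicts $\beta>\beta_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADEL} S.~Armstrong, K.~Dykema, R.~Exel, H.~Li, \emph{On embeddings of full amalgamated free product C$^*$--algebras}, Proc. Amer. Math. Soc. 132 (2004), 2019--2030.
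\bibitem{Bek} M.~B.~Bekka, \emph{On the full C$^*$--algebras of arithmetic groups and the congruence subgroup problem}, Forum Math. 11 (1999), 705--715.
\bibitem{Bou} J.~Bourgain, \emph{The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.
\bibitem{BFLM} J.~Bourgain, A.~Furman, E.~Lindenstrauss, S.~Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011), 231--280.
\bibitem{BD} N.~Brown, K.~Dykema, \emph{Popa algebras in free group factors}, J. Reine Angew. Math. 573 (2004), 157--180.
\bibitem{Bur} M.~Burger, \emph{Kazhdan constants for $\SL(3,\Ints)$}, J. Reine Angew. Math. 413 (1991), 36--67.
\bibitem{Cha} A.~Chatzinikolaou, \emph{On coproducts of operator $\mathcal A$-systems}, arXiv:2208.02687.
\bibitem{Chi} A.~Chirvasitu, \emph{Residual finiteness for central pushouts}, arXiv:2002.11232.
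\bibitem{CS} K.~Courtney, T.~Shulman, \emph{Free products with amalgamation over central C$^*$--subalgebras}, arXiv:1809.09134.
\bibitem{DK} K.~Davidson, E.~Kakariadis, \emph{A proof of Boca's theorem}, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 869--876.
\bibitem{EL} R.~Exel, T.~Loring, \emph{Finite-dimensional representations of free product C$^*$--algebras}, Internat. J. Math. 3 (1992), 469--476.
\bibitem{FW} F.~Fournier-Facio, R.~Willett, \emph{The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.
\bibitem{Fr} T.~Fritz, \emph{Operator system structures on the unital direct sum of C$^*$--algebras}, arXiv:1011.1247.
\bibitem{He} W.~He, \emph{Orthogonal projections of discretized sets}, J. Fractal Geom. 7 (2020), 271--317.
\bibitem{HS} M.~Hochman, P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.
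\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.
\bibitem{Kav} A.~Kavruk, \emph{The weak expectation property and Riesz interpolation}, arXiv:1201.5414.
\bibitem{Kor} A.~Korchagin, \emph{Amalgamated free products of commutative C$^*$--algebras are residually finite-dimensional}, arXiv:1206.4970.
\bibitem{LiS} Q.~Li, J.~Shen, \emph{A note on unital full amalgamated free products of RFD C$^*$--algebras}, Illinois J. Math. 56 (2012), 647--659.
\bibitem{LuS} A.~Lubotzky, Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. 347 (2004), 173--189.
\bibitem{Ped} G.~K.~Pedersen, \emph{Pullback and pushout constructions in C$^*$--algebra theory}, J. Funct. Anal. 167 (1999), 243--344.
\bibitem{Pis} G.~Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on C$^*$--norms}, J. Operator Theory 35 (1996), 317--335.
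\bibitem{Sh22} T.~Shulman, \emph{Central amalgamation of groups and the RFD property}, arXiv:2001.00052.
\bibitem{Sh26} T.~Shulman, \emph{The MF property for amalgamated free products}, arXiv:2603.13564.
\end{thebibliography}

\end{document}
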